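\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\Up}{\mathord{\Uparrow}}
\newcommand{\Dn}{\mathord{\Downarrow}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Function spaces as wide web spaces]
{Function spaces as wide web spaces:\\ the domains with a continuous function space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dcpo $D$ with least element has a continuous function space $[D\to D]$ if and only if it is an FS-domain or a continuous L-domain. Jung's classification derives this alternative from the continuity of higher function spaces; we show that the first one suffices. Consequently, Smyth's theorem holds for continuous domains: $[D\to D]$ is countably based and continuous exactly when $D$ is a countably based FS-domain.
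The proof rests on a collapse of Ern\'e's hierarchy of web properties. If the continuous maps from a stably compact space into a continuous domain form a wide web space, in the Scott topology or in the compact-open topology, then they form a continuous domain, and the two topologies coincide.
For dcpos in general there is no such collapse. We construct a sober, second countable Scott space that is a wide web space but nowhere locally strongly connected, which answers a question of Ern\'e.
\end{abstract}

\maketitle

\section*{Introduction}

Approximation in a domain can be described by the way-below relation or by the shape of small neighborhoods. The second description leads to a scale of local properties, studied by Ern\'e in \cite{E09} and \cite{E19}. Order a space by specialization, and write $V\dashv U$ if every finite subset of $V$ has a lower bound in $U$. The space is called
\begin{itemize}
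\item[--] a \emph{web space} if each neighborhood $U$ of a point $x$ contains a neighborhood $V$ of $x$ such that $\{x,y\}$ has a lower bound in $U$ for all $y\in V$,
\item[--] a \emph{wide web space} if each neighborhood $U$ of a point contains a neighborhood $V\dashv U$ of that point,
\item[--] \emph{locally strongly connected} if each point has a base of filtered (that is, down-directed) neighborhoods,
\item[--] a \emph{worldwide web space} or \emph{C-space} if each point has a base of neighborhoods that are principal filters.
\end{itemize}
Each of these properties implies the one above it in the list. For the Scott space of a dcpo, the first means meet-continuity and the last means continuity. Whether the two middle ones differ is left open in \cite[Section 1]{E19}.

Our subject is the position of function spaces on this scale. The Scott continuous self-maps of a continuous domain $D$ form a dcpo $[D\to D]$, which in general is not continuous. It is continuous in two well-known cases. An \emph{L-domain} is a dcpo whose principal ideals are complete lattices. An \emph{FS-domain} is a dcpo whose identity map is a directed join of Scott continuous maps $f$ that are \emph{finitely separated}: there is a finite set $M$ such that
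\[
\forall\,x\ \ \exists\, m\in M\ \ (f(x)\le m\le x).
\]

For algebraic domains with least element, it is known exactly when the function space is algebraic. Smyth \cite{Sm} proved that $D$ is bifinite if $D$ and $[D\to D]$ are $\omega$-algebraic. Without countability assumptions, Jung \cite{J89} showed that $D$ must be bifinite or an L-domain. Both proofs iterate the formation of minimal upper bounds of compact elements, a tool that continuous domains do not offer.

For continuous domains with least element, Jung obtained two results (see also \cite[4.3]{AJ}). If $[D\to D]$ is continuous, then $D$ is Lawson compact or an L-domain \cite{J89}. If $D$ \emph{and} $[D\to D]$ are continuous and Lawson compact, then $D$ is an FS-domain \cite{J90}. This determines the maximal cartesian closed full subcategories, because in such a category the first result can be applied to $[D\to D]$ as well. But it does not tell which individual domains have a continuous function space: a Lawson compact domain might pass the test at the first level and fail at the second. To our knowledge, that possibility has not been excluded before.

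\begin{main}
For a dcpo $D$ with least element, $[D\to D]$ is continuous if and only if $D$ is an FS-domain or a continuous L-domain.
\end{main}

In the Lawson compact case we need much less than continuity: it is enough that $[D\to D]$ be a wide web space. Moreover, the argument applies to maps between different spaces, and so it bears on the questions of Lawson and Mislove \cite{LM} about the continuity of $[X\to Y]$ and the agreement of its Scott and Isbell topologies. Earlier answers, such as those in \cite{LL} and \cite{EEK}, rely on lattice structure in $Y$. Without it, function spaces between quite well-behaved domains may fail to be continuous or even meet-continuous; see \cite{SHXZ} and \cite{HLZZ}. We assume nothing about $Y$ beyond continuity.

Section \ref{prelim} lists the known facts that we use. In Section \ref{glue}, we glue maps along closed sets and introduce a local form of finite separation. Section \ref{collapse} contains the central result: for stably compact $X$ and continuous $Y$, the three strongest web properties of $[X\to Y]$ are equivalent, and they force the Scott topology to be the compact-open topology.

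In Section \ref{class}, we deduce the Main Theorem. In Section \ref{weight}, we extend Smyth's theorem to continuous domains and characterize FS-domains by their exponentials in the category of topological spaces.

Finally, in Section \ref{example}, we answer Ern\'e's question in the negative, even for sober, second countable Scott spaces. Thus the collapse found in Section \ref{collapse} is a special feature of function spaces. A different problem of Ern\'e, on the gap between web spaces and wide web spaces, was recently solved by Luan and Li \cite{LuLi}.

\section{Domains, web spaces and compact pospaces}
\label{prelim}

We work in {\sf ZFC} and follow the terminology of \cite{CLD} and \cite{E19}. A \emph{continuous domain} is a continuous dcpo, and $\Sigma P$ is the Scott space of a dcpo $P$. We put
\[
\Up m=\{y: m\ll y\},\qquad \Dn y=\{m: m\ll y\},\qquad \Up F=\textstyle\bigcup\{\Up m: m\in F\}.
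\]
A dcpo is \emph{bicomplete} if its filtered subsets have meets. A \emph{d-space} is a T$_0$ space whose specialization poset is a dcpo and whose open sets are Scott open. The following results are taken from the literature.

\begin{itemize}
\item[(F1)] A d-space is a C-space iff it is a locally compact wide web space iff it is the Scott space of a continuous domain \cite[Corollary 3.4]{E19}.
\item[(F2)] FS-domains are continuous and Lawson compact. Each of the following classes is closed under finite products and function spaces: FS-domains, countably based FS-domains, and continuous L-domains with least element (\cite{J89}, \cite{J90}; see \cite[Section 4]{AJ} and \cite[II--2, III--5]{CLD}).
\item[(F3)] A dcpo $D$ for which $[D\to D]$ is continuous is bicomplete \cite[Theorem 1.37]{J89}.
\item[(F4)] A continuous domain with least element is Lawson compact iff for all $u'\ll u$ and $v'\ll v$ there is a finite set $F$ with
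$\up u\cap\up v\subseteq\up F\subseteq\up u'\cap\up v'$ \cite[III--5]{CLD}.
\end{itemize}

Every nonempty dcpo $D$ is a Scott continuous retract of $[D\to D]$, by means of the constant maps and evaluation at a point. Continuity and the existence of a countable basis pass to retracts. So does the wide web property: if $p\circ s=\id$ for continuous maps $p$ and $s$, then $V\dashv p^{-1}[U]$ implies $s^{-1}[V]\dashv U$.

A \emph{compact pospace} is a compact space with a closed partial order. Its open upper sets form the \emph{upper space}, and the spaces obtained in this way are exactly the \emph{stably compact} spaces \cite[VI--6]{CLD}. When $X$ is stably compact, the words ``open'' and ``closed'' refer to the upper space, and the prefix ``patch'' refers to the compact Hausdorff topology of the pospace. So the closed sets are the patch closed lower sets, and every patch closed set is compact in $X$. The main example is the Scott space of a Lawson compact continuous domain, whose patch topology is the Lawson topology.

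For a closed set $A$ and a patch open set $G\supseteq A$, let $\C(A,G)$ be the set of all closed sets $C\subseteq G$ that contain $A$ in their patch interior.

\begin{lemma}
\label{nbhd}
In a stably compact space, $\C(A,G)$ is nonempty, is closed under binary intersections, and has intersection $A$.
\end{lemma}

\begin{proof}
The upper set $\up(X\setminus G)$ is patch closed and disjoint from $A$. Compact pospaces are monotone normal \cite[VI--1]{CLD}, so there are a patch open lower set containing $A$ and a disjoint open set $O$ containing $\up(X\setminus G)$. Then $X\setminus O\in\C(A,G)$. Applying this to $G\setminus\{z\}$, where $z\notin A$, we obtain a member that omits $z$. Closure under binary intersections is clear.
\end{proof}

\section{Gluing and separation of maps}
\label{glue}

Let $X$ be a space and $Y$ a continuous domain. The continuous maps from $X$ to $\Sigma Y$, ordered pointwise, form a dcpo $[X\to Y]$ in which directed joins are pointwise. We identify elements of $Y$ with constant maps. Besides the Scott topology $\sigma$, this dcpo carries the \emph{compact-open topology} $\kappa$, generated by the sets
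\[
[K,O]=\{h: h[K]\subseteq O\}\qquad(K\subseteq X\text{ compact},\ O\subseteq Y\text{ Scott open}).
\]
These sets are Scott open, and the specialization order of $\kappa$ is the pointwise order. Hence $\kappa\subseteq\sigma$, and both topologies make $[X\to Y]$ a d-space.

For locally compact $X$, the topology $\kappa$ is the Isbell topology and yields the exponential in the category of topological spaces \cite[II--4]{CLD}. If $X$ is the Scott space of a continuous domain, $\kappa$ is simply the topology of pointwise convergence. Indeed, if $g\in[K,O]$, then $K\subseteq\Up F$ for some finite $F\subseteq g^{-1}[O]$, and so $g\in[F,O]\subseteq[K,O]$.

Suppose that $C\subseteq X$ is closed and that $k,g\in[X\to Y]$ satisfy $k\le g$ on $C$. We define the \emph{glued map} $(k,g)_C$ by
\[
(k,g)_C(x)=\begin{cases}k(x)&\text{if }x\in C,\\ g(x)&\text{if }x\notin C.\end{cases}
\]

\begin{lemma}
\label{gluing}
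{\rm (1)} The map $(k,g)_C$ is continuous.

{\rm (2)} Let $\C$ be a filtered family of closed sets with intersection $A$, and let $k\le g$ on each member of $\C$. Then the maps $(k,g)_C$ with $C\in\C$ form a directed set with join $(k,g)_A$.

{\rm (3)} Let $A$ be closed and $r\le g$ on $A$. Then $k\mapsto(k,g)_A$ is a continuous map from the subspace $\dn r$ to $[X\to Y]$, both for $\sigma$ and for $\kappa$.
\end{lemma}

\begin{proof}
(1) The preimage of a Scott open set $O$ is the open set
\[
(k^{-1}[O]\cap g^{-1}[O])\cup(g^{-1}[O]\setminus C).
\]

(2) The glued map increases as $C$ decreases, and every point outside $A$ is omitted by some $C\in\C$.

(3) The map preserves directed joins, and the topology induced by $\sigma$ on the Scott closed set $\dn r$ is its Scott topology. This settles the case of $\sigma$. As for $\kappa$, the preimage of $[K,O]$ is $\dn r\cap[K\cap A,O]$ if $g[K\setminus A]\subseteq O$, and is empty otherwise. Here $K\cap A$ is compact, because $A$ is closed.
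\end{proof}

From now on in this section, let $X$ be stably compact. We say that $k$ is \emph{separated from $g$ at $x$} if there is an $m\ll g(x)$ such that $k\le m$ on some patch neighborhood of $x$. The set of all such points $x$ is denoted by $\sep(k,g)$, and we write
\[
k\lhd g\quad\Leftrightarrow\quad\sep(k,g)=X.
\]
Since the sets $g^{-1}[\Up m]$ are open, the definition gives at once:
\begin{itemize}
\item[(s1)] $\sep(k,g)$ is patch open, and $k\le g$ on this set;
\item[(s2)] if $x\in\sep(k,g)$ and $h\le k$ on a patch neighborhood of $x$, then $x\in\sep(h,g)$.
\end{itemize}

\begin{lemma}
\label{finite}
If $k\lhd g$, then there are patch closed sets $K_1,\dots,K_n$ covering $X$ and elements $m_1,\dots,m_n$ of $Y$ such that
\[
k(x)\le m_i\ll g(x)\quad\text{for all }x\in K_i.
\]
In particular, $\up k$ is a $\kappa$-neighborhood of $g$.
\end{lemma}

\begin{proof}
For $x\in X$, choose $m\ll g(x)$ and a patch neighborhood $N$ of $x$ on which $k\le m$. Then choose a patch closed patch neighborhood of $x$ inside $N\cap g^{-1}[\Up m]$. Finitely many of these neighborhoods cover $X$. The $\kappa$-open set $\bigcap_i[K_i,\Up m_i]$ contains $g$ and is contained in $\up k$.
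\end{proof}

\section{Function spaces over stably compact spaces}
\label{collapse}

Throughout this section, $X$ is stably compact, $Y$ is a continuous domain, and $E=[X\to Y]$.

The difficulty is to find any maps at all that are close to a given $g$ and separated from it. If $Y$ has a greatest element $\top$, the co-step functions $(m,\top)_C$ serve this purpose (cf.\ \cite{EEK}). Otherwise one may pass to a principal ideal of $Y$ and glue the result back. This is how Jung \cite[Chapter 1]{J89} shows that $f\ll\id$ implies $f(x)\ll x$ when the function space is continuous. We need an estimate on a whole patch neighborhood of $x$, and for that purpose we must glue along a neighborhood of a closed set $A$. The wide web property makes this possible, since it yields one map that is separated from $g$ at all points of $A$ simultaneously.

\begin{lemma}
\label{local}
Let $\tau$ be $\sigma$ or $\kappa$, and suppose that $(E,\tau)$ is a wide web space. Then for $g\in V\in\tau$ and $x\in X$, there is an $h\in V$ with $x\in\sep(h,g)$.
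\end{lemma}

\begin{proof}
Put
\[
y=g(x),\qquad A=g^{-1}[\dn y],\qquad r=(g,y)_A.
\]
The set $A$ is closed and contains $x$. The map $r$ agrees with $g$ on $A$ and satisfies $r\le y$. Since $(r,g)_A=g$, Lemma \ref{gluing}\,(3) provides a $\tau$-open set $U'$ containing $r$ such that
\begin{equation}
\label{back}
(k,g)_A\in V\quad\text{for all }k\in U'\cap\dn r.
\end{equation}
Choose a $\tau$-open set $V'$ with $r\in V'\dashv U'$.

Let $w\in A$, so that $g(w)\le y$. By Lemma \ref{nbhd}, the maps
\[
(m,y)_C\qquad\text{with } m\ll g(w)\text{ and } C\in\C(\dn w,X)
\]
form a directed set. Its join has the value $g(w)$ on $\dn w$ and the value $y$ elsewhere, so it lies above $r$. As $V'$ is Scott open, it contains one of these maps, say $t_w$. By construction, $w\in\sep(t_w,g)$.

The sets $\sep(t_w,g)$ are patch open and $A$ is patch compact. Hence there are $w_1,\dots,w_n\in A$ with $A\subseteq\bigcup_i\sep(t_{w_i},g)$. Because of $V'\dashv U'$, the maps $r,t_{w_1},\dots,t_{w_n}$ have a lower bound $k\in U'$. By (s1) and (s2), the set $G=\sep(k,g)$ is patch open and contains $A$, and $k\le g$ on $G$.

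We may therefore form $(k,g)_C$ for every $C\in\C(A,G)$. By Lemmas \ref{nbhd} and \ref{gluing}\,(2), these maps form a directed set with join $(k,g)_A$, and this join belongs to $V$ by \eqref{back}. So $h=(k,g)_C\in V$ for some $C\in\C(A,G)$. Now $h$ agrees with $k$ on the patch neighborhood $C$ of $x$, and $x\in\sep(k,g)$. Thus $x\in\sep(h,g)$ by (s2).
\end{proof}

\begin{theorem}
\label{pairs}
For a stably compact space $X$ and a continuous domain $Y$, the following conditions on $E=[X\to Y]$ are equivalent:
\begin{itemize}
\item[{\rm (1)}] $E$ is a continuous domain.
\item[{\rm (2)}] $(E,\sigma)$ is a wide web space.
\item[{\rm (3)}] $(E,\kappa)$ is a wide web space.
\item[{\rm (4)}] Every $\kappa$-neighborhood of any $g\in E$ contains a map $k\lhd g$.
\item[{\rm (5)}] $(E,\kappa)$ is a C-space.
\end{itemize}
If they hold, then $\sigma=\kappa$, and $\lhd$ is the way-below relation of $E$.
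\end{theorem}

\begin{proof}
(1)$\,\Rightarrow\,$(2) and (5)$\,\Rightarrow\,$(3) hold because C-spaces are wide web spaces.

(2)$\,\Rightarrow\,$(4) and (3)$\,\Rightarrow\,$(4): Let $\tau$ be $\sigma$ or $\kappa$, respectively, and let $g\in U\in\kappa\subseteq\tau$. Choose $V\in\tau$ with $g\in V\dashv U$. By Lemma \ref{local}, the patch open sets $\sep(h,g)$ with $h\in V$ cover $X$. Finitely many of them suffice, and the corresponding maps $h$ have a lower bound $k\in U$. By (s2), $k\lhd g$.

(4)$\,\Rightarrow\,$(5): Let $g\in U\in\kappa$ and choose $k\in U$ with $k\lhd g$. By Lemma \ref{finite}, $\up k$ is a $\kappa$-neighborhood of $g$, and it is contained in $U$.

(5)$\,\Rightarrow\,$(1): Since $(E,\kappa)$ is a d-space, (F1) shows that $E$ is continuous and that $\kappa=\sigma$.

Finally, assume these conditions. If $k\lhd g$, then $\up k$ is a Scott neighborhood of $g$, whence $k\ll g$. If $k\ll g$, then the open set $\Up k$ contains some $k'\lhd g$ by (4), and $k\lhd g$ follows from (s2).
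\end{proof}

As a first consequence, the additional compactness hypothesis of \cite{J90} is satisfied automatically.

\begin{corollary}
\label{lawson}
If $X$ and $Y$ are Lawson compact continuous domains and $[X\to Y]$ is continuous, then $[X\to Y]$ is Lawson compact.
\end{corollary}

\begin{proof}
Let $\mathcal U$ be an ultrafilter on $[X\to Y]$, and let $\varphi(x)$ be the Lawson limit of $h(x)$ along $\mathcal U$. The map $\varphi$ is isotone, so $g(x)=\bigvee\varphi[\Dn x]$ defines a Scott continuous map. We show that $\mathcal U$ converges to $g$ in the Lawson topology.

By Theorem \ref{pairs}, the Scott topology of $[X\to Y]$ is that of pointwise convergence. If $g(x)$ lies in a Scott open set $O$, then $\varphi(z)\in O$ for some $z\ll x$. Hence $[\{z\},O]\in\mathcal U$, and so $[\{x\},O]\in\mathcal U$. Thus $\mathcal U$ contains all Scott neighborhoods of $g$.

If $\up k\in\mathcal U$, then $k\le\varphi$, and so $k(x)=\bigvee k[\Dn x]\le g(x)$ for all $x$. Thus $\mathcal U$ also contains the complement of $\up k$ whenever $k\not\le g$.
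\end{proof}

\section{FS-domains and L-domains}
\label{class}

We now take $X=Y$. In the Lawson compact case no least element is needed.

\begin{theorem}
\label{FS}
For a Lawson compact continuous domain $D$, the following conditions are equivalent:
\begin{itemize}
\item[{\rm (1)}] $D$ is an FS-domain.
\item[{\rm (2)}] $[D\to D]$ is continuous.
\item[{\rm (3)}] $[D\to D]$ is a wide web space in the Scott topology.
\item[{\rm (4)}] $[D\to D]$ is a wide web space in the topology of pointwise convergence.
\end{itemize}
\end{theorem}

\begin{proof}
(1) implies (2) by (F2), and (2), (3), (4) are equivalent by Theorem \ref{pairs}. If they hold, then $\id$ is the directed join of the maps $f\ll\id$. Each of these satisfies $f\lhd\id$, again by Theorem \ref{pairs}, and is therefore finitely separated by Lemma \ref{finite}.
\end{proof}

The remaining case is governed by Jung's dichotomy \cite{J89}, which Jia extended to meet-continuous function spaces \cite[Theorem 4.4.2]{Jia}. The next proposition is a version of their argument, included for completeness. We call $(u',u,v',v)$ a \emph{defect} of $D$ if $u'\ll u$, $v'\ll v$, and no finite set $F$ as in (F4) exists.

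\begin{proposition}
\label{dichotomy}
Let $D$ be a continuous domain with least element $\bot$ that is not Lawson compact. If $\Sigma[D\to D]$ is a web space, then any two elements of $D$ with a common upper bound have a meet. If, in addition, $D$ is bicomplete, then it is an L-domain.
\end{proposition}

\begin{proof}
Choose a defect $(u',u,v',v)$ and put $U=\Up u'$ and $V=\Up v'$. Let $c,d\le y$, let $a$ and $b$ be lower bounds of $\{c,d\}$, and let $a'\ll a$ and $b'\ll b$.

For $e\in\{c,d\}$, let $g_e$ be the Scott continuous map with the value $e$ on $U\cap V$, the value $a$ on $U\setminus V$, the value $b$ on $V\setminus U$, and the value $\bot$ elsewhere. The sets $\Up F$ with finite $F\subseteq U\cap V$ form a directed family with union $U\cap V$. Hence the maps
\[
h_F=(g_d,y)_{D\setminus\Up F}
\]
form a directed set whose join lies above $g_c$. The set
\[
\OO=\{k: a'\ll k(u),\ b'\ll k(v)\}
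\]
is a Scott neighborhood of $g_c$. Every Scott neighborhood of $g_c$ contains some $h_F$, so the web property yields an $F$ and a $k\in\OO$ with $k\le g_c$ and $k\le h_F$. By the choice of the defect, there is a point $z\in\up u\cap\up v$ outside $\Up F$. As $z\in U\cap V$, we obtain
\[
a',b'\ll k(z),\qquad k(z)\le g_c(z)=c,\qquad k(z)\le h_F(z)=d.
\]
Thus $a'$ and $b'$ have an upper bound in $\Dn k(z)$, and $k(z)$ is a lower bound of $\{c,d\}$.

This shows that $\bigcup\{\Dn a: a\le c,d\}$ is directed. Its join is the meet of $c$ and $d$. If filtered meets exist as well, then every nonempty subset of a principal ideal has a meet, and so principal ideals are complete lattices.
\end{proof}

We can now prove the Main Theorem, with two further equivalent conditions.

\begin{theorem}
\label{mainthm}
For a dcpo $D$ with least element, the following are equivalent:
\begin{itemize}
\item[{\rm (1)}] $[D\to D]$ is continuous.
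\item[{\rm (2)}] $D$ is bicomplete, $\Sigma D$ is locally compact, and $\Sigma[D\to D]$ is a wide web space.
\item[{\rm (3)}] $D$ is an FS-domain or a continuous L-domain.
\item[{\rm (4)}] All dcpos built from $D$ by finite products and function spaces are continuous.
\end{itemize}
\end{theorem}

\begin{proof}
(1)$\,\Rightarrow\,$(2): As a retract of $[D\to D]$, the dcpo $D$ is continuous. Apply (F1) and (F3).

(2)$\,\Rightarrow\,$(3): The retract $\Sigma D$ of $\Sigma[D\to D]$ is a wide web space, so $D$ is continuous by (F1). If $D$ is Lawson compact, it is an FS-domain by Theorem \ref{FS}. Otherwise it is an L-domain by Proposition \ref{dichotomy}.

(3)$\,\Rightarrow\,$(4) follows from (F2), and (4)$\,\Rightarrow\,$(1) is trivial.
\end{proof}

Bicompleteness cannot be omitted from (2). Hence compactness cannot be omitted from Theorem \ref{pairs} either.

\begin{example}
Let $D=\{\bot,a,b,c_0,c_1,\dots\}$, where $a$ and $b$ are incomparable and $\bot<a,b<c_{n+1}<c_n$ for all $n$. All elements of $D$ are compact, and $D$ is a meet-semilattice. The $c_n$ have no meet, so $[D\to D]$ is not continuous, by (F3).

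Nevertheless, $\Sigma[D\to D]$ has a base of open filters. For $g\in[D\to D]$, let $V_n$ be the Scott open filter of all $h$ with $h\ge g$ on $\{\bot,a,b,c_0,\dots,c_n\}$. Suppose that a Scott open set $O$ contains $g$ but no $V_n$, and pick $h_n\in V_n\setminus O$. The maps $k_n=g\wedge\bigwedge_{m\ge n}h_m$ are well defined, since at each argument the meet reduces to a finite one. They form an ascending sequence with join $g$. So some $k_n$ lies in $O$, and then $h_n\in O$, a contradiction.
\end{example}

We do not know whether ``wide web space'' may be weakened to ``web space'' in Theorems \ref{pairs} and \ref{FS}. The proofs need lower bounds for finite sets whose size is not known in advance.

\section{Weight and exponentials}
\label{weight}

Two natural requirements exclude the L-domains that are not FS-domains. The construction behind this goes back to the counting arguments of Smyth \cite{Sm} and Jung \cite{J90}.

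\begin{lemma}
\label{large}
Let $D$ be a continuous L-domain with least element that is not Lawson compact. Then every basis of $[D\to D]$ has at least $2^{\aleph_0}$ elements, and $([D\to D],\kappa)$ is not a web space.
\end{lemma}

\begin{proof}
Choose a defect $(u',u,v',v)$ and put $U=\Up u'$ and $V=\Up v'$. For $z\ge u',v'$, let $j(z)$ be the join of $u'$ and $v'$ in the lattice $\dn z$. Comparable upper bounds of $\{u',v'\}$ have the same $j$-value. Each $z\in U\cap V$ has some $z'\ll z$ in $U\cap V$, so the fibers of $j$ in $U\cap V$ are Scott open. On $\up u\cap\up v$ the map $j$ takes infinitely many values, for otherwise these values would form a set $F$ as in (F4). Choose points $z_n\in\up u\cap\up v$, $n\in\omega$, with pairwise distinct values $j(z_n)$.

For $S\subseteq\omega$, define $g_S$ to be $\bot$ outside $U\cup V$, to be $u$ on $U\setminus V$, and to be $v$ on $V\setminus U$. For $z\in U\cap V$, put $g_S(z)=z_1$ if $j(z)=j(z_n)$ for some $n\in S$, and $g_S(z)=z_0$ otherwise. These maps are Scott continuous and belong to the $\kappa$-open set
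\[
\OO=\{k: u'\ll k(u),\ v'\ll k(v)\}.
\]
If $k\in\OO$ and $k\le g_S$, then $u',v'\le k(z_n)\le g_S(z_n)$, and therefore
\[
S=\{n: j(k(z_n))=j(z_1)\}.
\]
So distinct maps $g_S$ have no common lower bound in $\OO$. Any basis contains an element of $\OO$ below each $g_S$, which proves the first claim. The second follows because the sequence of the maps $g_{\{n\}}$ converges pointwise to $g_\emptyset$.
\end{proof}

The following is the analogue of Smyth's theorem for continuous domains.

\begin{theorem}
\label{smyth}
Let $D$ be a dcpo with least element. Then $[D\to D]$ is a countably based continuous domain iff $D$ is a countably based FS-domain.
\end{theorem}

\begin{proof}
If $[D\to D]$ is continuous and countably based, then so is its retract $D$. By Theorem \ref{mainthm} and Lemma \ref{large}, $D$ is Lawson compact, and by Theorem \ref{FS} it is an FS-domain. The converse is part of (F2).
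\end{proof}

In purely topological terms, the alternative in the Main Theorem disappears.

\begin{theorem}
\label{top}
Let $X$ be a sober C-space with a least point. The exponential $X^X$ in the category of topological spaces is a C-space iff $X$ is the Scott space of an FS-domain.
\end{theorem}

\begin{proof}
Sober spaces are d-spaces, so $X=\Sigma D$ for a continuous domain $D$, by (F1). The exponential is $([D\to D],\kappa)$. If it is a C-space, then $[D\to D]$ is continuous, again by (F1). Theorem \ref{mainthm} and Lemma \ref{large} show that $D$ is Lawson compact, so it is an FS-domain by Theorem \ref{FS}. The converse follows from (F2) and Theorem \ref{pairs}.
\end{proof}

\section{Wide web spaces without small filtered neighborhoods}
\label{example}

By (F1) and Theorem \ref{pairs}, the wide web property implies local strong connectedness for locally compact d-spaces and for the function spaces of Section \ref{collapse}. We now show that it does not do so in general. In the following dcpo, any finite set of points near a given point can be bounded at a small cost, but these costs accumulate when lower bounds of lower bounds are required.

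An \emph{array} is a family $u=(u_{i,d})_{0\le i\le d<\omega}$ of finite subsets of $\omega$ such that each \emph{row} $u_i=(u_{i,d})_{d\ge i}$ has only finitely many nonempty entries. The entries with a fixed second index $d$ form a \emph{column}. Unions, intersections and inclusions of arrays and rows are taken entrywise. We write $u\equiv_n v$ if $u_i=v_i$ for all $i<n$. These relations define a complete ultrametric on the set $\A$ of all arrays.

Let $P$ be the set of all arrays $f$ such that, for all $i<d$,
\begin{equation}
\label{rule}
|f_{i+1,d}|\ge2\quad\Rightarrow\quad f_{i,d}\text{ contains a number greater than }\max f_{i+1,d}.
\end{equation}
This set is metrically closed in $\A$. We order it by \emph{reverse} inclusion and put
\[
B_n(f)=\{g\in P: g_i\subseteq f_i\text{ for all }i<n\}\qquad(f\in P,\ n\in\omega).
\]

\begin{lemma}
\label{repair}
There is a metrically continuous map $R:\A\to P$ with $u\subseteq R(u)$ for all $u\in\A$ and $R(f)=f$ for all $f\in P$.
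\end{lemma}

\begin{proof}
We define $R(u)$ in each column by downward recursion, starting with $R(u)_{d,d}=u_{d,d}$. Let $i<d$ and $s=R(u)_{i+1,d}$. If $|s|\ge2$ and $u_{i,d}$ contains no number greater than $\max s$, put $R(u)_{i,d}=u_{i,d}\cup\{1+\max s\}$. Otherwise, put $R(u)_{i,d}=u_{i,d}$. At most one number is added to each entry, so
\begin{equation}
\label{stop}
u_{i+1,d}=\emptyset\quad\Rightarrow\quad R(u)_{i,d}=u_{i,d}.
\end{equation}
In particular, each row is changed in only finitely many entries. So $R(u)$ is an array, and it satisfies \eqref{rule}. Members of $P$ are not changed.

Given $u$ and $n\ge1$, choose $N>n$ with $u_{n,d}=\emptyset$ for all $d\ge N$, and let $u'\equiv_N u$. The columns $d<N$ of $u$ and $u'$ are equal, hence so are those of $R(u)$ and $R(u')$. For $d\ge N$, \eqref{stop} gives $R(u')_{n-1,d}=u_{n-1,d}=R(u)_{n-1,d}$, and from there on the two recursions run identically. Thus $R(u')\equiv_n R(u)$.
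\end{proof}

\begin{lemma}
\label{scott}
$P$ is a dcpo, and for each $f\in P$ the sets $B_n(f)$ form a base of Scott open neighborhoods of $f$.
\end{lemma}

\begin{proof}
Let $\Delta\subseteq P$ be directed and $e=\bigcap\Delta$. Since each row contains only finitely many numbers, for every $n$ there is a $g\in\Delta$ with $g\equiv_n e$. Hence $e$ belongs to $P$ and is the join of $\Delta$, and the upper sets $B_n(f)$ are Scott open.

Now suppose that a Scott open set $O$ contains $f$ but no $B_N(f)$. We choose points $g^0,g^1,\ldots\in P\setminus O$ recursively, using the notation
\[
\Phi_m(h)=R(g^m\cup h),\qquad h^{m,M}=\Phi_m\circ\dots\circ\Phi_{M-1}(f)\quad(m\le M),
\]
where $h^{M,M}=f$. Each $\Phi_m$ is metrically continuous, and $\Phi_m(h)$ is a lower bound of $g^m$ and $h$ in $P$.

Let $g^0,\dots,g^{M-1}$ be given. If $g^M\in B_N(f)$, then $g^M\cup f\equiv_N f$, so $\Phi_M(f)$ is as close to $f$ as we wish when $N$ is large. We can therefore choose $g^M\notin O$ such that
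\[
h^{m,M+1}\equiv_M h^{m,M}\quad\text{for all }m\le M.
\]
Then the metric limits $h^m=\lim_M h^{m,M}$ exist in $P$ and satisfy $h^m\equiv_m f$ and $h^m=\Phi_m(h^{m+1})$. So the $h^m$ form an ascending sequence with join $f$, and $h^m\le g^m$. Some $h^m$ lies in $O$, whence $g^m\in O$, a contradiction.
\end{proof}

\begin{theorem}
\label{erne}
The Scott space $\Sigma P$ is a sober, second countable wide web space in which no point has a base of filtered neighborhoods.
\end{theorem}

\begin{proof}
The set $B_n(f)$ depends only on the first $n$ rows of $f$, so $\Sigma P$ is second countable by Lemma \ref{scott}.

Let $C$ be an irreducible closed set and $f=\bigcap C$. Given $n$, there are $g^1,\dots,g^s\in C$ with $g^1\cap\dots\cap g^s\equiv_n f$. By irreducibility, the open sets $B_n(g^1),\dots,B_n(g^s)$ have a common point $g\in C$, and then $g\equiv_n f$. Hence $f$ belongs to $P$ and to the closure of $C$. So $C=\dn f$, and $\Sigma P$ is sober.

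Now fix $f\in P$ and $n\in\omega$. By Lemma \ref{repair}, there is an $N$ such that
\begin{equation}
\label{modulus}
u\equiv_N f\quad\Rightarrow\quad R(u)\in B_n(f)\qquad(u\in\A).
\end{equation}
For $g^1,\dots,g^s\in B_N(f)$, the point $R(f\cup g^1\cup\dots\cup g^s)$ is therefore a lower bound in $B_n(f)$. Thus $B_N(f)\dashv B_n(f)$, and $\Sigma P$ is a wide web space.

Finally, suppose that a filtered set $\Delta$ satisfies $B_n(f)\subseteq\Delta\subseteq B_1(f)$. With $N$ as in \eqref{modulus}, put
\[
T_i=\bigcup\{g_{i,N}: g\in\Delta\}\qquad(i\le N).
\]
Adding an arbitrary number to the entry $f_{N,N}$ gives an array $u\equiv_N f$, and then $R(u)\in\Delta$. So $T_N=\omega$. Let $i<N$ and assume that $T_{i+1}$ is infinite. Since $\Delta$ is filtered, any two numbers $s<t$ in $T_{i+1}$ lie in $g_{i+1,N}$ for a single $g\in\Delta$. By \eqref{rule}, $T_i$ then contains a number greater than $t$. So $T_i$ is infinite as well. By downward induction $T_0$ is infinite, which contradicts $T_0\subseteq f_{0,N}$. Hence $B_1(f)$ contains no filtered neighborhood of $f$.
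\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} S.~Abramsky and A.~Jung, Domain theory, in: \emph{Handbook of Logic in Computer Science}, Vol.~3, Oxford University Press, 1994, 1--168.

\bibitem{EEK} T.~Erker, M.\,H.~Escard\'o and K.~Keimel, The way-below relation of function spaces over semantic domains, \emph{Topology Appl.} 89 (1998), 61--74.

\bibitem{E09} M.~Ern\'e, Infinite distributive laws versus local connectedness and compactness properties, \emph{Topology Appl.} 156 (2009), 2054--2069.

\bibitem{E19} M.~Ern\'e, Web spaces and worldwide web spaces: topological aspects of domain theory, \emph{Log. Methods Comput. Sci.} 15(1) (2019), paper 23.

\bibitem{CLD} G.~Gierz, K.\,H.~Hofmann, K.~Keimel, J.\,D.~Lawson, M.~Mislove and D.\,S.~Scott, \emph{Continuous Lattices and Domains}, Cambridge University Press, 2003.

\bibitem{HLZZ} H.~He, Q.~Li, C.~Zhou and X.~Zhou, Meet-continuity of Scott function spaces, arXiv:2611.36785 (2026).

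\bibitem{Jia} X.~Jia, \emph{Meet-Continuity and Locally Compact Sober Dcpos}, PhD thesis, University of Birmingham, 2018.

\bibitem{J89} A.~Jung, \emph{Cartesian Closed Categories of Domains}, CWI Tract 66, Amsterdam, 1989.

\bibitem{J90} A.~Jung, The classification of continuous domains, in: \emph{Proc. Fifth Annual IEEE Symposium on Logic in Computer Science}, 1990, 35--40.

\bibitem{LM} J.\,D.~Lawson and M.~Mislove, Problems in domain theory and topology, in: J.~van Mill and G.\,M.~Reed (eds.), \emph{Open Problems in Topology}, North-Holland, 1990, 349--372.

\bibitem{LL} Y.-M.~Liu and J.-H.~Liang, Solutions to two problems of J.\,D.~Lawson and M.~Mislove, \emph{Topology Appl.} 69 (1996), 153--164.

\bibitem{LuLi} W.~Luan and Q.~Li, Function spaces, web spaces, and Lawson-compactness in domain theory, arXiv:2609.11671 (2026).

\bibitem{SHXZ} C.~Shen, W.\,K.~Ho, X.~Xi and D.~Zhao, Scott function spaces under one-sided FS assumptions: counterexamples, positive results, and new directions, arXiv:2607.25832 (2026).

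\bibitem{Sm} M.\,B.~Smyth, The largest cartesian closed category of domains, \emph{Theoret. Comput. Sci.} 27 (1983), 109--119.

\end{thebibliography}

\end{document}
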